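\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\dg}{\mathfrak d}
\newcommand{\sln}{\mathfrak{sl}_n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A short proof that the spectrum of a\\ type-A Frobenius seaweed is unbroken}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coll, Hyatt and Magnant proved that the spectrum of a Frobenius seaweed subalgebra of $\sln$ is an unbroken set of integers, with multiplicities symmetric about $\frac12$. Their proof is an induction over the moves that generate all Frobenius meanders. We replace this induction by one observation, proved by a telescoping sum: between consecutive visits of the meander to a block, the diagonal entry of the principal element changes by exactly one.
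\end{abstract}

\section{Introduction}

We work over $\mathbb C$. A Lie algebra $\g$ is \emph{Frobenius} if the form $B_F(x,y)=F([x,y])$ is nondegenerate for some $F\in\g^*$. Such an $F$ is a \emph{Frobenius functional}. Its \emph{principal element} is the unique $\hat F\in\g$ with $F([\hat F,x])=F(x)$ for all $x\in\g$. A \emph{seaweed} in $\sln$ is the intersection of two parabolic subalgebras whose sum is $\sln$. We give a new proof of the main theorem of \cite{CHM}.

\begin{theorem}[Coll--Hyatt--Magnant]\label{main}
Let $\g\subset\sln$, $n\ge2$, be a Frobenius seaweed with principal element $\hat F$. The set of eigenvalues of $\ad\hat F$ on $\g$ is $\{1-D,2-D,\dots,D\}$ for some integer $D\ge1$, and the eigenspaces for $k$ and $1-k$ have the same dimension.
\end{theorem}

\paragraph{Previous work.}
The symmetry holds for all Frobenius Lie algebras and is due to Ooms \cite{Ooms}. Integrality is due to Gerstenhaber and Giaquinto \cite{GG}, and to Joseph \cite{Joseph} in all types. The difficult part is the absence of gaps. It was asserted in \cite{GG}, but Duflo found an error in the proof (see \cite{CHM}). It was proved in \cite{CHM}, following earlier work in \cite{CMW}.

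The proof in \cite{CHM} generates all Frobenius meanders by reversing Panyushev's reduction \cite{Pan}. It bounds the eigenvalues of simple root vectors by $3$ in absolute value and proves a blockwise symmetry. It then runs a simultaneous induction on two families of sets, with three cases and eighteen set identities. Cameron, Coll, Hyatt and Magnant \cite{CCHM} extended the theorem to all types, again by induction and building on \cite{CHM}. We know of no other method that covers all type-A seaweeds.

For maximal parabolics of $\sln$, the stronger property of unimodality was recently proved by Giaquinto, Irving, Lauve and Mastnak \cite{GILM} and by Coll \cite{Coll1}. Unimodality fails for general Frobenius seaweeds \cite{Coll2}, so it offers no route to Theorem~\ref{main}.

\paragraph{What is new.}
The new ingredient is the return lemma (Lemma~\ref{return}), which is proved directly on the given meander. It shows that the diagonal entries of the principal element on a block have no gaps. In \cite{CHM} this last property is an auxiliary induction hypothesis, namely that their sets $\tau$ are unbroken. We show in Section~\ref{proof} that it implies the theorem in a few lines, and identifies $D$. No reduction moves, bounds on simple eigenvalues or blockwise symmetry are needed.

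The proof occupies Sections~\ref{ret} and~\ref{proof}. It starts from the same standard description of the principal element that is quoted in \cite{CHM}. We recall this description in Section~\ref{setup} and, for completeness, prove it in the appendix.

\section{The standard setup}\label{setup}

An \emph{interval} means a set of consecutive integers. Take two partitions of $\{1,\dots,n\}$ into intervals, called \emph{top blocks} and \emph{bottom blocks}. The associated standard seaweed $\g$ is spanned by the traceless diagonal matrices and the matrix units
\[
e_{ij}\quad(i>j\text{ in the same top block}),\qquad
e_{ij}\quad(i<j\text{ in the same bottom block}).
\]
Every seaweed is conjugate to a standard one \cite{Pan}, so we assume that $\g$ is standard.

The \emph{meander} $M$ is a directed graph on $\{1,\dots,n\}$. In each block, join the first vertex to the last by an \emph{arc}, the second to the next-to-last, and so on. The middle vertex of a block of odd size is left over. Top arcs are directed from right to left, and bottom arcs from left to right. An arc $u\to v$ has \emph{tail} $u$ and \emph{head} $v$, and it \emph{covers} the integers strictly between $u$ and $v$.

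Each vertex meets at most one arc on each side (top or bottom). Arcs on the same side do not cross: an arc covers either both ends or neither end of any other arc on its side.

\begin{proposition}[\cite{DK,GG,GG2,Ooms}]\label{standard}
Let $\g$ be a standard Frobenius seaweed.
\begin{enumerate}
\item[\rm(a)] As an undirected graph, $M$ is a single path. Hence there is a function $h:\{1,\dots,n\}\to\mathbb Z$ with $h(u)-h(v)=1$ for every arc $u\to v$.
\item[\rm(b)] The traceless matrix $H=\diag(h(1),\dots,h(n))-cI$, where $c=\frac1n\sum_i h(i)$, is a principal element. Every principal element is the image of $H$ under an automorphism of $\g$.
\end{enumerate}
\end{proposition}

We call $h$ the \emph{height}. The operator $\ad H$ kills the diagonal matrices, and
\begin{equation}\label{eig}
[H,e_{ij}]=\bigl(h(i)-h(j)\bigr)e_{ij}.
\end{equation}

\section{The return lemma}\label{ret}

\begin{lemma}\label{return}
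Let $A$ be a block. As one walks along the path $M$, the heights at consecutive visits to $A$ differ by exactly $1$. In particular, $h(A)$ is an interval.
\end{lemma}

\begin{proof}
Exchanging top and bottom replaces $h$ by $-h$, so we may assume that $A$ is a top block. Let $x_0,x_1,\dots,x_m$ be a subpath that meets $A$ exactly in its two ends. The case $m=1$ is clear, so let $m>1$.

A top arc cannot leave $A$, so the first and last arcs of the subpath are bottom arcs. The sides alternate along a path. Thus $m$ is odd, and $x_jx_{j+1}$ is a top arc exactly when $j$ is odd. By the definition of $h$,
\begin{equation}\label{step}
h(x_j)-h(x_{j+1})=(-1)^j\sgn(x_{j+1}-x_j).
\end{equation}
The top arcs of the subpath lie in top blocks other than $A$, so
\begin{equation}\label{free}
\text{no top arc of the subpath covers $x_0$ or $x_m$.}
\end{equation}

Put $s_j=\sum_{0\le i<j}(-1)^i\sgn(x_j-x_i)$. By \eqref{step}, for $0\le j<m$,
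\[
s_{j+1}-s_j=h(x_j)-h(x_{j+1})+\sum_{0\le i<j}(-1)^i\bigl[\sgn(x_{j+1}-x_i)-\sgn(x_j-x_i)\bigr].
\]
We claim that the last sum vanishes. The bracket equals $2\sgn(x_{j+1}-x_j)$ if the arc $x_jx_{j+1}$ covers $x_i$, and $0$ otherwise. Each of the pairs $\{x_{j-1},x_{j-2}\},\{x_{j-3},x_{j-4}\},\dots$ is an arc on the same side as $x_jx_{j+1}$. Since such arcs do not cross, the two terms of each pair cancel. The vertex $x_0$ is left unpaired only when $j$ is odd, and then its bracket is $0$ by \eqref{free}. This proves the claim.

Summing over $j$ gives $h(x_0)-h(x_m)=s_m$. In the sum defining $s_m$, the two terms from each top arc $x_1x_2,\ x_3x_4,\ \dots,\ x_{m-2}x_{m-1}$ cancel, because by \eqref{free} the vertex $x_m$ is to the left of both ends or to the right of both. Only the term $i=0$ remains, so
\[
h(x_0)-h(x_m)=\sgn(x_m-x_0)=\pm1 .
\]
Since the path $M$ visits every vertex of $A$, the set $h(A)$ is an interval.
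\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

By Proposition~\ref{standard} we may take $\hat F=H$. Let $S$ be the set of eigenvalues of $\ad H$ on $\g$, and let $\g_k$ be the $k$-eigenspace. By \eqref{eig}, $\g=\bigoplus_{k\in\mathbb Z}\g_k$. Also $0\in S$, since $n\ge2$.

\medskip\noindent\emph{Symmetry} (Ooms).
Since $F([H,x])=F(x)$, the functional $F$ vanishes on $\g_k$ for $k\ne1$. Hence $B_F(\g_k,\g_l)=0$ unless $k+l=1$. Nondegeneracy gives $\dim\g_k=\dim\g_{1-k}$, and in particular $S=1-S$.

\medskip\noindent\emph{No gaps.}
Let $D$ be the largest difference between the heights of two vertices in a common block, and let $A$ be a block attaining it. Then $D\ge1$, since $M$ has an arc. By \eqref{eig}, no eigenvalue exceeds $D$. As $S=1-S$, it suffices to show that $\{0,1,\dots,D\}\subset S$.

For every arc $u\to v$ of $A$ and every $w\in A$, we have
\begin{equation}\label{row}
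h(u)-h(w)\in S\qquad\text{and}\qquad h(w)-h(v)\in S .
\end{equation}
Indeed, these two numbers add up to $1$, so it is enough to treat the first. Suppose that $A$ is a top block; for a bottom block, reverse the inequalities. If $w\le u$, then $h(u)-h(w)$ is $0$ or the eigenvalue of $e_{uw}\in\g$. If $w>u$, then $A$ has an arc $w\to w'$ with $w'<v$, and $h(u)-h(w)=h(v)-h(w')$ is the eigenvalue of $e_{vw'}\in\g$.

Now choose a highest vertex $p$ and a lowest vertex $q$ of $A$. Among the arcs of $A$, none has head $p$ and none has tail $q$. At most one vertex of $A$ lies on no arc of $A$, so $p$ is a tail or $q$ is a head. By \eqref{row}, $S$ contains $h(p)-h(A)$ or $h(A)-h(q)$. By Lemma~\ref{return}, both of these sets equal $\{0,1,\dots,D\}$. \qed

\section{An example and the geometric picture}

Nothing in this section is needed for the proof.

\begin{example}
Take top blocks of sizes $6,5,3$ and one bottom block of size $14$. The path and its heights are as follows, with the top block $A=\{7,\dots,11\}$ in bold.
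\[
\begin{array}{c|cccccccccccccc}
x&\mathbf 9&6&1&14&12&3&4&\mathbf{11}&\mathbf 7&\mathbf 8&\mathbf{10}&5&2&13\\ \hline
h(x)&\mathbf 3&4&3&2&1&2&3&\mathbf 2&\mathbf 1&\mathbf 0&\mathbf 1&2&1&0
\end{array}
\]
Read from left to right, as in \cite{CHM}, the heights on $A$ are $1,0,3,1,2$, with jumps as large as $3$. Read along the path, they are $3,2,1,0,1$. Here $D=4$ and $S=\{-3,\dots,4\}$.
\end{example}

\begin{remark}
Draw the arcs as semicircles above and below the real axis. Every arc is then directed counterclockwise, so $\pi\bigl(h(x_0)-h(x_m)\bigr)$ is the total turning of the tangent along the subpath in Lemma~\ref{return}. Say $x_0<x_m$. By \eqref{free}, two long vertical segments rising from $x_0$ and $x_m$, capped by a semicircle, complete the subpath to a simple closed counterclockwise curve. By Hopf's Umlaufsatz \cite{Hopf} this curve turns through $2\pi$. The cap contributes $\pi$, so again $h(x_0)-h(x_m)=1$.

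The sums $s_j$ are a discrete form of Hopf's idea of comparing tangents with secants. Alternating sign sums such as \eqref{step}, and their meaning as winding numbers, are also familiar from the Morse numbers of Sturm meanders in dynamics; see \cite{RF}.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{standard}}

The proposition is known, and we include a proof only to make the paper self-contained. The pairing of matrix units below is the usual one attached to Kostant's cascade; compare \cite{DK,TY}.

Write $\g=\dg\oplus E\oplus N$. Here $\dg$ consists of the traceless diagonal matrices, $E$ is spanned by the $e_{uv}$ with $u\to v$ an arc, and $N$ is spanned by the remaining off-diagonal units of $\g$. For a unit $e_{ij}\in N$, one of $i,j$ is farther than the other from the midpoint of their block. If it is $i$, then $i$ is the tail of an arc of that block covering $j$. If it is $j$, then $j$ is the head of an arc of that block covering $i$. So the units in $N$ split into disjoint pairs $\{e_{uw},e_{wv}\}$, one for each arc $u\to v$ and each vertex $w$ that it covers. In particular, $\dim N$ is even.

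For $t>0$ and any matrix $x$, put $F_t(x)=\sum_{u\to v}t^{|u-v|}x_{uv}$. Use the basis $f_{ij}=t^{-|i-j|}e_{ij}$ of $N$. Then $F_t(f_{ij}f_{kl})=0$ unless $j=k$ and $i\to l$ is an arc, in which case
\[
F_t(f_{ij}f_{jl})=t^{\,|i-l|-|i-j|-|j-l|}.
\]
This equals $1$ if the arc covers $j$, and otherwise tends to $0$ as $t\to\infty$. Hence the matrix of $B_{F_t}$ on $N$ tends to a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Fix $F=F_t$ with $t$ so large that $B_F$ is nondegenerate on $N$.

Let $G$ be the connected adjoint group of $\g$, and let $\Omega\subset\g^*$ be the set of Frobenius functionals. This set is $G$-stable. It is the complement of the zero set of a nonzero complex polynomial, so it is open, dense and connected.

\medskip\noindent(a)
Let $N^\perp\subset\g^*$ be the annihilator of $N$; it contains $F$. The differential of the action map $G\times N^\perp\to\g^*$ at $(1,F)$ has image $B_F(\g,\cdot)+N^\perp$. This is all of $\g^*$, because $B_F$ is nondegenerate on $N$. So $G\cdot N^\perp$ has an interior point and meets $\Omega$. Therefore some $\Phi\in\Omega$ vanishes on $N$.

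If $M$ were disconnected, there would be a nonzero $z\in\dg$ whose entries are constant on each component. Then $[z,\g]\subset N$, so $B_\Phi(z,\cdot)=0$, a contradiction. Thus $M$ is connected. Its degrees are at most $2$, so it is a path or a cycle. A cycle has $n$ arcs, which would make $\dim\g=(n-1)+n+\dim N$ odd. This is impossible, since $B_\Phi$ is nondegenerate and alternating.

\medskip\noindent(b)
For $z=\diag(z_1,\dots,z_n)\in\dg$ and $x\in\g$,
\begin{equation}\label{cartan}
B_F(z,x)=\sum_{u\to v}t^{|u-v|}(z_u-z_v)\,x_{uv}.
\end{equation}
Since $M$ is a path, the differences $z_u-z_v$ along the arcs are coordinates on $\dg$. So $B_F$ pairs $\dg$ perfectly with $E$, and $B_F(\dg,\dg\oplus N)=0$. Let $x$ lie in the kernel of $B_F$. Pairing with $\dg$ shows that its $E$-component is zero. Pairing with $N$ then shows that its $N$-component is zero, and pairing with $E$ gives $x=0$. Hence $F\in\Omega$. Taking $z=H$ in \eqref{cartan} gives $B_F(H,x)=F(x)$, so $\hat F=H$.

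Finally, the $G$-orbit of any $\Phi\in\Omega$ has tangent space $B_\Phi(\g,\cdot)=\g^*$, so it is open. Since $\Omega$ is connected, it is a single orbit. The map $\Phi\mapsto\hat\Phi$ is $G$-equivariant, so every principal element is $G$-conjugate to $H$. \qed

\end{document}
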